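# A (q,t)-analogue of the refined Bender–Knuth theorem, and the near-rectangular Littlewood identity of Rains and Warnaar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer computed the generating function of column-strict plane partitions with parts at most $n$, at most $c$ columns, $p$ odd rows and $k$ parts equal to $n$. We extend her theorem to Macdonald $(q,t)$-weights, and from the multiplicity of the largest value to the joint multiplicities of any number of largest values. The main step is a proof of the near-rectangular bounded Littlewood identity that Rains and Warnaar posed as an open problem.

## 1. Introduction

A *strict plane partition* $\pi$ is a filling of a Young diagram with positive integers that decrease weakly along rows and strictly down columns. Write $|\pi|$ for the sum of its parts and $\#\pi$ for their number. Let $\mathcal S(n,c,p)$ be the set of those with parts at most $n$, at most $c$ columns and exactly $p$ rows of odd length.

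**Previous results.**

* Krattenthaler [Kr1, Thm. 21] evaluated $\sum q^{|\pi|}$ over $\mathcal S(n,c,p)$. This refines the Bender–Knuth conjecture, proved by Andrews, Gordon, Macdonald and Proctor.
* Fischer [F2, Thm. 1] evaluated the same sum when the number $k$ of parts equal to $n$ is also fixed. This also refines her earlier result [F1].
* Goulden [G] and Krattenthaler [Kr2] expressed the underlying sum of Schur functions as a determinant and as a symplectic character of near-rectangular shape. Huh, Kim, Krattenthaler and Okada [HKKO] give further forms and odd-column analogues, all for Schur functions.
* Rains and Warnaar [RW, Thm. 4.1] proved a Macdonald polynomial analogue when $c$ is odd or $p=0$. They posed the remaining case, $c$ even and $p$ arbitrary, as an open problem [RW, §6.2]. I know of no earlier solution.

**New results.**

* Theorem 1 proves the identity proposed by Rains and Warnaar. Their further question about other root systems is not treated here.
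* Theorem 2 gives the $(q,t)$-generating function of $\mathcal S(n,c,p)$ refined by the multiplicities of $n,n-1,\dots,n-s+1$, for every $s$. It has at most $s+1$ terms, with product coefficients. At $t=q$, the cases $s=0$ and $s=1$ are the enumerations of Krattenthaler and Fischer.
* Theorem 3 is the explicit $(q,t)$-analogue of Fischer's theorem.
* Theorem 4 treats $t=q$ and allows the entire subarray of parts larger than a given $r$ to be prescribed.

## 2. Statement of the results

Take $0<q,t<1$; all formulas are rational in $q^{1/2},t^{1/2}$. We write $(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$, with several arguments denoting a product. The Gaussian binomial ${r\brack d}_t$ is zero unless $0\le d\le r$.

### The weights

Let $\operatorname{odd}(\lambda)$ be the number of odd parts of $\lambda$. For a cell $(i,j)\in\lambda$ put
$$b_\lambda(i,j)=\frac{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}{1-q^{\lambda_i-j+1}t^{\lambda'_j-i}}.$$
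Let $b^{\rm oa}_\lambda$ be the product of $b_\lambda(i,j)$ over the cells with $\lambda_i-j$ odd. For $\lambda_1\le c$ define
$$w_c(\lambda)=b_\lambda^{\rm oa}\prod_{\substack{(i,j)\in\lambda\\ c-j\ \rm odd}}\frac{1-q^{c-j+1}t^{i-1}}{1-q^{c-j}t^{i}}.\tag{1}$$

For a horizontal strip $\lambda/\mu$, let $\psi_{\lambda/\mu}$ be the product of $b_\mu(i,j)/b_\lambda(i,j)$ over the cells of $\mu$ whose row meets $\lambda/\mu$ and whose column does not. If $\lambda^{(i)}$ is the shape formed by the parts $\ge i$ of $\pi$, put
$$W_c(\pi)=w_c(\lambda^{(1)})\prod_{i\ge1}\psi_{\lambda^{(i)}/\lambda^{(i+1)}}.$$
**At $t=q$ every weight $W_c(\pi)$ equals 1.**

Let $x^\pi$ be the product of $x_i$ over all parts $i$ of $\pi$. The tableau formula for Macdonald polynomials [M, VI.7] gives
$$Z_{c,p}(x_1,\dots,x_n):=\sum_{\pi\in\mathcal S(n,c,p)}W_c(\pi)\,x^\pi=\sum_{\substack{\lambda_1\le c\\ \operatorname{odd}(\lambda)=p}}w_c(\lambda)P_\lambda(x;q,t).$$

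Let $K_\nu(x;q,t;\mathbf t)$ be the monic Koornwinder polynomial with parameters $\mathbf t=(t_0,t_1,t_2,t_3)$; see §3. In $n$ variables set
$$\mathcal K_{m,p}(x;\mathbf t)=(x_1\cdots x_n)^m\,K_{(m^{n-p},(m-1)^p)}(x;q,t;\mathbf t)$$
for $0\le p\le n$, and $\mathcal K_{m,p}=0$ otherwise.

### The identity

**Theorem 1.** For $m\ge1$ and $0\le p\le n$,
$$Z_{2m,p}(x_1,\dots,x_n)=\theta_{m,p}\,\mathcal K_{m,p}\big(x;\pm\sqrt{qt},\pm\sqrt q\big),\qquad \theta_{m,p}=\frac{(q^{2m};t)_p}{(q^{2m-1}t;t)_p}.$$

The Koornwinder polynomial here is $P^{(\mathrm C_n,\mathrm B_n)}_{m^{n-p}(m-1)^p}(x;q,t,qt)$ in the notation of [RW]. Dividing by $\theta_{m,p}=w_{2m}(1^p)$ gives their normalisation.

### The refined enumerations

Let $(a,b)$ be either $(\sqrt{qt},\sqrt q)$ or $(\sqrt q,\sqrt{qt})$. We give a part $i$ the weight $at^{i-1}$. At $t=q$ this is the Bender–Knuth weight $q^i$ in the first case and the MacMahon weight $q^{i-1/2}$ in the second. Put
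$$\kappa_{m,i}=\frac{(-a^2t^i;q)_m\,(q^2t^{2i+1};q^2)_m}{(q^{m+1}t^{i+1};q)_m},\qquad \varepsilon_{r,d}=a^dt^{\binom d2}{r\brack d}_t .$$
For $j\ge0$ and $d=p-j$ with $0\le d\le r$, put
$$C^{m,r}_{p,j}=\varepsilon_{r,d}\,\frac{(q^{2m}t^{p},\,q^{2m}t^{p+1};t)_{r-d}}{(q^{2m}t^{p+j},\,q^{2m}t^{2p+1};t)_{r-d}}\;\prod_{i=0}^{r-1}\kappa_{m-1,i}\prod_{i=p}^{r+j-1}\frac{\kappa_{m,i}}{\kappa_{m-1,i}}.\tag{2}$$
Otherwise put $C^{m,r}_{p,j}=0$.

**Theorem 2.** Let $r,s\ge0$, $0\le p\le r+s$, $y=(y_1,\dots,y_s)$ and $\mathbf t_r=(at^r,-a,b,-b)$. For $m\ge1$,
$$Z_{2m,p}(a,at,\dots,at^{r-1},y)=\theta_{m,p}\sum_{j=0}^sC^{m,r}_{p,j}\,\mathcal K_{m,j}(y;\mathbf t_r).$$
For $m\ge0$,
$$Z_{2m+1,p}(a,at,\dots,at^{r-1},y)=\Big(\prod_{i=0}^{r-1}\kappa_{m,i}\Big)\mathcal K_{m,0}(y;\mathbf t_r)\sum_{j=0}^s\varepsilon_{r,p-j}\,e_j(y).$$

In Theorems 3 and 4 we take $a=\sqrt{qt}$. For $0\le k\le 2m$, with $\gamma=qt^{r+1}$, define
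$$f^{r}_{m,k}={2m\brack k}_q\frac{(\gamma;q)_k(\gamma;q)_{2m-k}}{(\gamma;q)_{2m}}\sum_{j=0}^{k}\frac{(q^{-k},q^{k-2m},-at^r,a;q)_j}{(q,\gamma;q)_j\,(q^{1-2m};q^2)_j}\,q^j.\tag{3}$$
For other $k$ put $f^r_{m,k}=0$.

**Theorem 3.** Let $n,c\ge1$, $0\le p\le n$ and $r=n-1$. The sum of
$$W_c(\pi)\,(q/t)^{\#\pi/2}\,t^{|\pi|}$$
over all $\pi\in\mathcal S(n,c,p)$ with exactly $k$ parts equal to $n$ is
$$(at^{r})^k\times\begin{cases}\theta_{m,p}\big(C^{m,r}_{p,0}f^r_{m,k}+C^{m,r}_{p,1}f^r_{m-1,k-1}\big),&c=2m,\\[4pt] \big(\varepsilon_{r,p}f^r_{m,k}+\varepsilon_{r,p-1}f^r_{m,k-1}\big)\prod_{i=0}^{r-1}\kappa_{m,i},&c=2m+1.\end{cases}$$
At $t=q$ the summand is $q^{|\pi|}$, so this is the generating function of [F2, Thm. 1]. In that case $\theta_{m,p}=1$ and, for $0\le k\le 2m$,
$$f^r_{m,k}={2m+r+1\brack r}_q^{-1}\sum_{i=0}^k(-1)^{k-i}{r+i\brack r}_q{2m+r+1-i\brack r}_q.\tag{4}$$

*Example.* For $n=c=2$ and $p=k=1$ the formula gives
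$$at\,\theta_{1,1}\,\frac{qt(1+q)(1-t)+(1+qt^2)(1-q^2t)}{1-q^2t^2}=at\,\theta_{1,1}(1+qt).$$
The two terms on the right come from the plane partitions $2$ and $\begin{smallmatrix}2&1\\1&\end{smallmatrix}$, each of which has $W_2=\theta_{1,1}$.

### Prescribing all the large parts

Now let $t=q$, fix $r$, and write $f_{m,k}=f^r_{m,k}$ and $f_m(y)=\sum_kf_{m,k}y^k$. Define
$$F_c(\mu)=\sum_{\lambda_1\le c}u^{\operatorname{odd}(\lambda)}s_{\lambda/\mu}(q,\dots,q^r).$$
Let $\sigma$ be a strict plane partition of shape $\mu$ with all parts larger than $r$. Then $q^{|\sigma|}F_c(\mu)$ enumerates the strict plane partitions with at most $c$ columns whose parts larger than $r$ form exactly $\sigma$, with $u$ marking odd rows.

The coefficient of $u^p$ in $q^{r|\mu|}F_c(\mu)$ is Fischer's function $F_q(r,n,c,p;\mu_{n-r},\dots,\mu_1)$, which she evaluated for $n-r=1$. The value $F_c(\emptyset)$ is given by Theorem 2 with $s=0$.

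For $j=0,1,2$ let $(\delta_1,\delta_2)=(1,0),(2,0),(2,1)$ respectively, and put
$$D_{m,j}(k_1,k_2)=\sum_{h\ge0}\ \det_{1\le i,l\le2}\big(f_{m+1-\delta_i,\;k_l-h-\delta_i}\big).$$
Finally put
$$H_{2m}(k,l)=\sum_{p\ge 0}\sum_{j=0}^2u^p\,C^{m,r}_{p,j}\,D_{m,j}(k,l),$$
$$H_{2m+1}(k,l)=(-uq;q)_r\Big(\prod_{i=0}^{r-1}\kappa_{m,i}\Big)\sum_{g,h\in\{0,1\}}u^{g+h}D_{m,0}(k-g,l-h).$$

**Theorem 4.** Let $t=q$, $c\ge1$, and let $s\ge2$ be even. For every partition $\mu$ with at most $s$ parts and $\mu_1\le c$,
$$F_c(\mu)=F_{c+s}(\emptyset)^{1-s/2}\ \operatorname*{Pf}_{1\le i<j\le s}\Big(H_{c+s-2}(\mu_i+s-i,\ \mu_j+s-j)\Big).$$

The order of this Pfaffian does not depend on $r$ or $c$.

## 3. Known facts used in the proofs

For $\lambda\subseteq m^n$, write $m^n-\lambda=(m-\lambda_n,\dots,m-\lambda_1)$. A sign $\pm$ in an exponent means that the factors for both signs are included.

**(A) Macdonald polynomials** [M, Ch. VI]. The $P_\lambda$ are orthogonal for the $(q,t)$-scalar product. The adjoint of multiplication by the power sum $\mathsf p_k$ is $k\frac{1-q^k}{1-t^k}\partial/\partial\mathsf p_k$. The product $e_pP_\lambda$ is a combination of the $P_\nu$ with $\nu/\lambda$ a vertical $p$-strip. In $n$ variables we have the standard symmetry $(x_1\cdots x_n)^mP_{m^n-\lambda}(x^{-1})=P_\lambda(x)$.

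**(B) The unbounded Littlewood identity** [M, VI.7, Ex. 4]:
$$\sum_{\operatorname{odd}(\lambda)=p}b^{\rm oa}_\lambda P_\lambda=e_p\Phi,\qquad \Phi=\prod_i\frac{(qtx_i^2;q^2)_\infty}{(x_i^2;q^2)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.$$
Macdonald states the case $p=0$ and the sum over all $p$. The Pieri rule in (A) separates the values of $p$.

**(C) Koornwinder polynomials** [Ko]. Let $t_0,\dots,t_3\in(-1,1)$. The $K_\nu$ form a basis of the Laurent polynomials invariant under permuting and inverting the variables. They are unitriangular with respect to the orbit sums of monomials, in the order where $\rho\le\nu$ means $\rho_1+\dots+\rho_i\le\nu_1+\dots+\nu_i$ for all $i$. They are orthogonal on the torus for the nonnegative weight
$$\Delta(x;q,t;\mathbf t)=\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_{h=0}^3(t_hx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.$$
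The homogeneous component of highest degree of $K_\nu$ is $P_\nu(x;q,t)$ [vD1, §5.2]. In one variable, $K_{(m)}$ is the monic Askey–Wilson polynomial.

Triangularity and orthogonality imply that, for an invariant Laurent polynomial $g$,
$$K_\nu\perp g\quad\text{if }\ \deg g<|\nu|\ \text{ or }\ \deg_{x_1}g<\nu_1.\tag{5}$$

**(D) The evaluation formula** [vD2, S]; see also [R, §5]. With $\tau=t_0t_1t_2t_3$,
$$K_\nu(t_0,t_0t,\dots,t_0t^{n-1})=\frac{P_\nu(1,t,\dots,t^{n-1})}{(t_0t^{n-1})^{|\nu|}}\prod_{(i,j)\in\nu}\frac{\prod_{h=1}^3(1-t_0t_hq^{j-1}t^{n-i})}{1-\tau q^{\nu_i+j-2}t^{2n-\nu'_j-i}}.$$

**(E) Mimachi's identity** [Mi]. Let $v=(v_1,\dots,v_m)$ and $\widehat K_\nu(v;\mathbf t)=K_\nu(v;t,q;\mathbf t)$, with $q$ and $t$ exchanged. Then
$$\Pi(x,v):=\prod_{i=1}^n\prod_{j=1}^m(1-x_iv_j^{\pm1})=\sum_{\lambda\subseteq m^n}(-1)^{|\lambda|}(x_1\cdots x_n)^mK_{m^n-\lambda}(x;q,t;\mathbf t)\,\widehat K_{\lambda'}(v;\mathbf t).$$

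**(F) The rectangular bounded identity** [RW, Thm. 4.1]. For $m\ge0$ and any number of variables,
$$Z_{2m+1,p}(x)=e_p(x)\,\mathcal K_{m,0}\big(x;\pm\sqrt{qt},\pm\sqrt q\big).$$

## 4. Proof of Theorem 1

The use of (E) to turn bounded sums into integrals is the method of [RW]. The additional ingredient is the following lemma. Related uses of skewing operators for Schur functions appear in [HKKO].

We work with symmetric power series in infinitely many variables. Let $e_p^\perp$ be the adjoint of multiplication by $e_p$ for the $(q,t)$-scalar product.

**Lemma 5.** $e_p^\perp Z_{2m,0}=Z_{2m,p}$.

*Proof.* We have $\sum_p(-z)^pe_p=\exp(-\sum_kz^k\mathsf p_k/k)$. By (A), the operator $T_z=\sum_p(-z)^pe_p^\perp$ is therefore the substitution
$$\mathsf p_k\mapsto\mathsf p_k-z^k\,\frac{1-q^k}{1-t^k}\qquad(k\ge1).\tag{6}$$
Taking logarithms in (B) gives
$$\log\Phi=\sum_{k\ge1}\frac1{2k}\Big(\frac{1-t^k}{1-q^k}\,\mathsf p_k^2+\frac{1+t^k}{1+q^k}\,\mathsf p_{2k}\Big).$$
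Under (6), the $k$th bracket changes by
$$-2z^k\mathsf p_k+z^{2k}\frac{1-q^k}{1-t^k}-z^{2k}\frac{1+t^k}{1+q^k}\cdot\frac{1-q^{2k}}{1-t^{2k}}=-2z^k\mathsf p_k.$$
Hence $T_z\Phi=\Phi\sum_p(-z)^pe_p$, that is,
$$e_p^\perp\Phi=e_p\Phi.\tag{7}$$

By (A), $e_p^\perp P_\nu=\sum_\lambda d_{\nu\lambda}P_\lambda$, summed over the $\lambda$ for which $\nu/\lambda$ is a vertical $p$-strip. Call a partition *even* if all its parts are even. For each $\lambda$ there is exactly one even $\nu$ such that $\nu/\lambda$ is a vertical strip. It is the partition $\lambda^+$ obtained by adding 1 to every odd part, and $|\lambda^+/\lambda|=\operatorname{odd}(\lambda)$. So for any coefficients $h(\nu)$,
$$e_p^\perp\sum_{\nu\ \rm even}h(\nu)P_\nu=\sum_{\operatorname{odd}(\lambda)=p}h(\lambda^+)\,d_{\lambda^+\lambda}\,P_\lambda.\tag{8}$$
Taking $h=b^{\rm oa}$ and using (7) and (B), we obtain $b^{\rm oa}_{\lambda^+}d_{\lambda^+\lambda}=b_\lambda^{\rm oa}$.

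For $c=2m$, the product in (1) involves only cells in odd-numbered columns. The cells of $\lambda^+/\lambda$ lie in even-numbered columns. Also $\lambda_1^+\le2m$ if and only if $\lambda_1\le2m$. Thus $w_{2m}(\lambda^+)d_{\lambda^+\lambda}=w_{2m}(\lambda)$. The lemma is now (8) with $h=w_{2m}$, extended by zero. ∎

*Proof of Theorem 1.* Take $\mathbf t=(\pm\sqrt{qt},\pm\sqrt q)$. Let $I$ denote integration in $v_1,\dots,v_m$ against $\Delta(v;t,q;\mathbf t)$, normalised by $I(1)=1$.

For even $\nu$, pairing the cell $(i,j)$, $j$ odd, with $(i,j+1)$ shows that $w_{2m}(\nu)=w_{2m+1}(\nu)$. By (F) and (E),
$$Z_{2m,0}=Z_{2m+1,0}=\mathcal K_{m,0}=I(\Pi).$$
This holds for every number of variables $x_i$. So $Z_{2m,0}=I(\Pi)$ as symmetric power series, with $I$ applied coefficientwise.

Put $V_k=\sum_j(v_j^k+v_j^{-k})$, so that $\Pi=\exp(-\sum_k\mathsf p_kV_k/k)$. By (6),
$$T_z\Pi=\Pi\cdot\exp\Big(\sum_{k\ge1}\frac{z^k}{k}\,\frac{1-q^k}{1-t^k}\,V_k\Big).$$
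Thus $e_p^\perp\Pi=g_p(v)\,\Pi$, where $g_p$ is an invariant Laurent polynomial of degree at most $p$. Lemma 5 gives $Z_{2m,p}=I(g_p\Pi)$.

Restrict to $n\ge p$ variables and expand $\Pi$ by (E). By (5), the terms with $|\lambda|>p$ integrate to zero. Hence, for some constants $c_\lambda$,
$$Z_{2m,p}(x)=\sum_{\lambda\subseteq m^n,\ |\lambda|\le p}c_\lambda\,(x_1\cdots x_n)^mK_{m^n-\lambda}(x).\tag{9}$$

We compare the homogeneous components of lowest degree. Since $K_\nu(x)=K_\nu(x^{-1})$, facts (C) and (A) show that the lowest component of $(x_1\cdots x_n)^mK_{m^n-\lambda}(x)$ is $P_\lambda(x)$. If $d$ is the least $|\lambda|$ with $c_\lambda\ne0$, the lowest component on the right of (9) is therefore $\sum_{|\lambda|=d}c_\lambda P_\lambda$.

On the left it is $\theta_{m,p}P_{(1^p)}\neq0$, because $(1^p)$ is the unique smallest partition with $p$ odd parts. So $d=p$. Since (9) contains no $\lambda$ with $|\lambda|>p$, the only nonzero coefficient is $c_{(1^p)}=\theta_{m,p}$. ∎

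## 5. Proof of Theorem 2

We need a branching rule for near-rectangular Koornwinder polynomials. Rains [R, §5] proves branching rules of this kind for general shapes. We derive the explicit form needed here directly.

Fix $m\ge1$ and parameters in $(-1,1)$. Put $\zeta=\tau q^{2m-2}$, and assume $t_0\ne0$ and $\zeta\ne t$. We display only the dependence on $t_0$, writing $\mathcal K_p(x;t_0)$ for $\mathcal K_{m,p}(x;\mathbf t)$. Set
$$l_i=\frac{(t_0t_1t^i,t_0t_2t^i,t_0t_3t^i;q)_m}{(\tau t^iq^{m-1};q)_m}.$$
Let $k_i$ be the same expression with $m-1$ in place of $m$, and put
$$\rho_i=\frac{l_i}{k_i}(1-\zeta t^{i-1})(1-\zeta t^i).$$
Replacing $t_0$ by $tt_0$ replaces $\zeta$ by $t\zeta$ and raises the indices of $k_i,l_i,\rho_i$ by one.

**Proposition 6.** We have
$$\mathcal K_p(t_0,t_0t,\dots,t_0t^{r-1},y;t_0)=\sum_{j\ge0}\Gamma^r_{p,j}\,\mathcal K_j(y;t_0t^r),$$
where, with $d=p-j$,
$$\Gamma^r_{p,j}=t_0^dt^{\binom d2}{r\brack d}_t\ \frac{\prod_{i=0}^{r-1}k_i\ \prod_{i=p}^{r+j-1}\rho_i}{(\zeta t^{p+j-1},\zeta t^{2p};t)_{r-d}}$$
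if $0\le d\le r$, and $\Gamma^r_{p,j}=0$ otherwise.

*Proof.* **Step 1: specialising one variable produces two terms.** We claim that
$$\mathcal K_p(t_0,y;t_0)=\alpha_p\,\mathcal K_p(y;tt_0)+\beta_p\,\mathcal K_{p-1}(y;tt_0),\tag{10}$$
with constants independent of the number $s$ of variables $y$.

Write $\widehat\Delta(t_0)=\Delta(v;t,q;\mathbf t)$. By (E), $\mathcal K_p(x;t_0)$ is a multiple of $\int\Pi(x,v)\widehat K_{(p)}(v;t_0)\widehat\Delta(t_0)$, with a factor independent of the number of variables $x$. The definition of the weight gives
$$\widehat\Delta(t_0)\prod_j(1-t_0v_j^{\pm1})=\widehat\Delta(tt_0).\tag{11}$$
Set $x=(t_0,y)$ and expand $\Pi(y,v)$ by (E) with parameter $tt_0$. Up to the same factor and a sign, the coefficient of $(y_1\cdots y_s)^mK_{m^s-\lambda}(y;tt_0)$ is
$$J_\nu=\int\widehat K_{(p)}(v;t_0)\,\widehat K_\nu(v;tt_0)\,\widehat\Delta(tt_0),\qquad\nu=\lambda'.$$

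Suppose $\nu\ne(p)$ and $J_\nu\ne0$. By (C), $\widehat K_{(p)}(v;t_0)-\widehat K_{(p)}(v;tt_0)$ has degree less than $p$. So (5) forces $|\nu|\le p-1$.

By (11), $J_\nu$ is also the pairing under $\widehat\Delta(t_0)$ of $\widehat K_{(p)}(v;t_0)$ with a polynomial of degree $\nu_1+1$ in $v_1$. So (5) forces $\nu_1\ge p-1$. Hence $\nu=(p-1)$, which proves (10).

**Step 2: the constants.** Let $E_{n,p}(t_0)=\mathcal K_p(t_0,\dots,t_0t^{n-1};t_0)$. Apply (D) to $\nu=(m^{n-p},(m-1)^p)$, for which $P_\nu(x)=(x_1\cdots x_n)^me_p(x^{-1})$. This gives
$$E_{n,p}(t_0)=t_0^pt^{\binom p2}{n\brack p}_t\ \prod_{i=0}^{p-1}k_i\ \prod_{i=p}^{n-1}\Big(l_i\,\frac{1-\zeta t^i}{1-\zeta t^{i+p}}\Big),$$
where the factor with index $i$ comes from row $n-i$.

For $p=0$, taking $s=0$ in (10) gives $\alpha_0=l_0$. Let $p\ge1$ and put $y=(t_0t,\dots,t_0t^s)$ in (10). For $s=p-1$ we get $E_{p,p}(t_0)=\beta_pE_{p-1,p-1}(tt_0)$, so
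$$\beta_p=t_0k_0.$$
For $s=p$ we get $E_{p+1,p}(t_0)=\alpha_pE_{p,p}(tt_0)+\beta_pE_{p,p-1}(tt_0)$. After dividing by $t_0^pt^{\binom p2}k_1\cdots k_{p-1}$, this reads
$$\alpha_pt^pk_p=k_0l_p\,\frac{1-\zeta t^p}{1-t}\Big(\frac{1-t^{p+1}}{1-\zeta t^{2p}}-\frac{1-t^p}{1-\zeta t^{2p-1}}\Big).$$
Therefore
$$\alpha_p=\frac{k_0\,\rho_p}{(1-\zeta t^{2p-1})(1-\zeta t^{2p})},$$
and this formula also holds for $p=0$.

**Step 3: induction on $r$.** The case $r=0$ is trivial. By (10) with $t_0t^r$ in place of $t_0$, it suffices to check that
$$\Gamma^{r+1}_{p,j}=\Gamma^r_{p,j}\,\frac{k_r\,\rho_{r+j}}{(1-\zeta t^{2j+r-1})(1-\zeta t^{2j+r})}+\Gamma^r_{p,j+1}\,t_0t^rk_r.$$
Both sides vanish unless $0\le d\le r+1$. In that range put $X=\zeta t^{2j+r}$. After cancelling common factors, the equation becomes
$${r+1\brack d}_t(1-X)={r\brack d}_t(1-t^dX)+{r\brack d-1}_t(t^{r+1-d}-X).$$
The coefficients of $X^0$ and $X^1$ are the two Pascal rules for Gaussian binomials. ∎

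*Proof of Theorem 2.* Koornwinder polynomials are symmetric in $t_0,\dots,t_3$, so we may take $\mathbf t=(a,-a,b,-b)$ in Theorem 1 and (F). Then
$$\tau=q^2t,\qquad \zeta=q^{2m}t,\qquad l_i=\kappa_{m,i},\qquad k_i=\kappa_{m-1,i},\qquad \Gamma^r_{p,j}=C^{m,r}_{p,j}.$$
The first formula follows from Theorem 1 and Proposition 6.

For the second, use (F) and
$$e_p(a,at,\dots,at^{r-1},y)=\sum_j\varepsilon_{r,p-j}\,e_j(y).$$
Then apply Proposition 6 with $p=0$, where $\Gamma^r_{0,0}=\prod_{i<r}l_i$. If $m=0$, this last step is trivial because $\mathcal K_{0,0}=1$. ∎

## 6. Proof of Theorem 3

We need the coefficients of a special Askey–Wilson polynomial. Multiple-sum expansions for general parameters are given in [HNS].

**Lemma 7.** Let $A,B\in(-1,1)\setminus\{0\}$ and $\gamma=-AB$. Write
$$f(y)=y^mK_{(m)}(y;A,B,\sqrt q,-\sqrt q)=\sum_{k=0}^{2m}\varphi_ky^k.$$
Then $\varphi_k=U_kR_k$, where, with $N=q^{-2m}$,
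$$U_k={2m\brack k}_q\frac{(\gamma;q)_k(\gamma;q)_{2m-k}}{(\gamma;q)_{2m}},\qquad R_k=\sum_{j=0}^k\frac{(q^{-k},Nq^k,-A,-B;q)_j}{(q,\gamma;q)_j\,(qN;q^2)_j}\,q^j.$$

*Proof.* For these parameters, the Askey–Wilson difference equation [KLS, §14.1] for $K=K_{(m)}$ is
$$\phi(y)\big(K(qy)-K(y)\big)+\phi(1/y)\big(K(y/q)-K(y)\big)=(q^{-m}-1)(1-\gamma q^m)K(y),$$
with $\phi(y)=(1-Ay)(1-By)/(1-y^2)$. Since $\phi(y)+\phi(1/y)=1+\gamma$, this is equivalent to
$$N(1-Ay)(1-By)f(qy)-(y-A)(y-B)f(y/q)=(N+\gamma)(1-y^2)f(y).\tag{12}$$
The coefficient of $y^{k+1}$ gives
$$(1-q^{k+1})(\gamma/q-Nq^k)\varphi_{k+1}+(A+B)(1-Nq^{2k})\varphi_k-q(1-Nq^{k-1})(1-\gamma q^{k-1})\varphi_{k-1}=0.$$
The coefficient of $\varphi_{k+1}$ is nonzero for $0\le k<2m$. So this recurrence, with $\varphi_{-1}=0$ and $\varphi_0=1$, determines $f$.

We have $U_0=R_0=1$ and
$$\frac{U_{k+1}}{U_k}=\frac{(1-\gamma q^k)(1-Nq^k)}{(1-q^{k+1})(\gamma/q-Nq^k)}.$$
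It therefore remains to show that
$$(1-\gamma q^k)(1-Nq^k)R_{k+1}+(A+B)(1-Nq^{2k})R_k+(1-q^k)(Nq^k-\gamma)R_{k-1}=0.\tag{13}$$

Regard $N$ as generic. Choose $\xi,\eta,z$ with $\xi^2=AB$, $\xi^2\eta^2=qN$ and $\xi z=-A$. Then $R_k$ is the Askey–Wilson series
$${}_4\phi_3\left[\begin{matrix}q^{-k},\ \xi^2\eta^2q^{k-1},\ \xi z,\ \xi/z\\ -\xi^2,\ \xi\eta,\ -\xi\eta\end{matrix};q,q\right]$$
with parameters $(\xi,-\xi,\eta,-\eta)$. Its three-term recurrence [KLS, §14.1] reads
$$-(1+A)(1+B)R_k=\frac{(1-\gamma q^k)(1-Nq^k)}{1-Nq^{2k}}(R_{k+1}-R_k)+\frac{(1-q^k)(Nq^k-\gamma)}{1-Nq^{2k}}(R_{k-1}-R_k).$$
The two fractions sum to $1-\gamma$, and $(1+A)(1+B)=1-\gamma+A+B$. This proves (13) for generic $N$. We may then set $N=q^{-2m}$, since $(q^{1-2m};q^2)_j\ne0$. ∎

*Proof of Theorem 3.* Take $s=1$ in Theorem 2. Lemma 7 with $A=at^r$ and $B=-a$ gives
$$\mathcal K_{m,0}(y;\mathbf t_r)=\sum_kf^r_{m,k}\,y^k,\qquad \mathcal K_{m,1}(y;\mathbf t_r)=\sum_kf^r_{m-1,k-1}\,y^k.$$
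A part $i$ has weight $at^{i-1}=(q/t)^{1/2}t^i$. The required sum is thus $(at^r)^k$ times the coefficient of $y^k$ in $Z_{c,p}(a,\dots,at^{r-1},y)$. This is the stated formula.

For (4), let $t=q$, so that $A=q^{r+1}$ and $B=-q$. In terms of $g(y)=(1+y)f(y)=\sum_ig_iy^i$, equation (12) becomes
$$N(1-Ay)g(qy)-q(y-A)g(y/q)=(N+qA)(1-y)g(y).$$
Hence $g_0=1$ and
$$\frac{g_i}{g_{i-1}}=\frac{(1-q^{r+i})(1-q^{2m+2-i})}{(1-q^i)(1-q^{2m+r+2-i})}\qquad(1\le i\le 2m+1).$$
So $g_i={r+i\brack r}_q{2m+r+1-i\brack r}_q\big/{2m+r+1\brack r}_q$. Dividing $g$ by $1+y$ gives (4). ∎

## 7. Proof of Theorem 4

The reduction to two rows uses standard Pfaffian identities. Theorem 2 then supplies the entries.

Let $t=q$ and put
$$S_c(y)=\sum_pu^pZ_{c,p}(q,\dots,q^r,y)=\sum_\mu F_c(\mu)\,s_\mu(y).$$

**The entries.** At $t=q$, the two-variable Koornwinder weight is a product of two Askey–Wilson weights and $(y_1+y_1^{-1}-y_2-y_2^{-1})^2$. Therefore
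$$K_{(\nu_1,\nu_2)}(y_1,y_2)=\frac{K_{(\nu_1+1)}(y_1)K_{(\nu_2)}(y_2)-K_{(\nu_2)}(y_1)K_{(\nu_1+1)}(y_2)}{y_1+y_1^{-1}-y_2-y_2^{-1}}.$$
The denominator equals $-(y_1-y_2)(1-y_1y_2)/(y_1y_2)$. With $(\delta_1,\delta_2)$ as in §2, it follows that
$$(y_1-y_2)\,\mathcal K_{m,j}(y_1,y_2;\mathbf t_r)=\frac{\det_{1\le i,l\le 2}\big(y_l^{\delta_i}f_{m+1-\delta_i}(y_l)\big)}{1-y_1y_2}=\sum_{k,l}D_{m,j}(k,l)\,y_1^ky_2^l.$$
Theorem 2 with $s=2$, together with $\sum_d\varepsilon_{r,d}u^d=(-uq;q)_r$, now gives
$$(y_1-y_2)\,S_c(y_1,y_2)=\sum_{k,l}H_c(k,l)\,y_1^ky_2^l.\tag{14}$$

**Reduction to two rows.** For even $n$,
$$\operatorname*{Pf}_{1\le i<j\le n}(\alpha_i\beta_j)=\alpha_1\beta_2\alpha_3\beta_4\cdots\alpha_{n-1}\beta_n.$$
This follows by induction on expanding along the first row, where all terms after the first cancel in pairs.

Let $\omega(k,l)=u^{\chi(k\text{ even})+\chi(l\text{ odd})}$, where $\chi$ is the indicator function. For $\ell_i=\lambda_i+n-i$ we obtain $\operatorname{Pf}_{i<j}(\omega(\ell_i,\ell_j))=u^{\operatorname{odd}(\lambda)}$.

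The minor summation formula [IW] states that $\sum_J\operatorname{Pf}(\Omega_J)\det(M_J)=\operatorname{Pf}(M\Omega M^{\mathsf T})$. Here $\Omega$ is skew-symmetric, $M$ has $n$ rows, and $J$ runs over the $n$-subsets of columns. Together with the bialternant formula for $s_\lambda$, it gives
$$\prod_{i<j}(x_i-x_j)\sum_{\lambda_1\le L-n}u^{\operatorname{odd}(\lambda)}s_\lambda(x_1,\dots,x_n)=\operatorname{Pf}\big(Q_L(x_i,x_j)\big),\tag{15}$$
where $Q_L(x,y)=\sum_{0\le l<k<L}\omega(k,l)(x^ky^l-x^ly^k)$.

Let $X=(q,\dots,q^r)$, with a zero appended if $r$ is odd. Take $L=c+s+|X|$, where $|X|$ is the length of $X$. Write $[\,\cdot\,]$ for the Pfaffian in (15) on a given list of variables. The Pfaffian form of Sylvester's identity [Kn] is
$$\frac{[X,y_1,\dots,y_s]}{[X]}=\operatorname*{Pf}_{1\le i<j\le s}\Big(\frac{[X,y_i,y_j]}{[X]}\Big).$$
By (15), the lists $(X,y_1,\dots,y_s)$, $(X,y_i,y_j)$ and $X$ correspond to the bounds $c$, $c+s-2$ and $c+s$. Cancelling the Vandermonde factors that involve $X$ leaves
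$$\prod_{i<j}(y_i-y_j)\,S_c(y_1,\dots,y_s)=F_{c+s}(\emptyset)^{1-s/2}\operatorname*{Pf}_{1\le i<j\le s}\big((y_i-y_j)\,S_{c+s-2}(y_i,y_j)\big).$$

Take the coefficient of $\prod_iy_i^{\mu_i+s-i}$. On the left it is $F_c(\mu)$. In each term of the Pfaffian, each variable occurs in exactly one factor, so the coefficient can be taken entry by entry using (14). This proves Theorem 4. ∎
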